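\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dz}[1]{|#1|_{\mathbb{Z}}}
\newcommand{\negl}{\mathrm{negl}}

\begin{document}
\title{Cube-Root Spreading and the Transport Time on a Discontinuous Route to Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perturbation can make an integrable system ergodic at once and still leave it unexplored for a very long time. We determine this time, and the growth that precedes it, for the stadium-like billiard map with a dispersing deformation $b$. The map is ergodic for every $b<0$, so the stationary angular roughness jumps exactly to $\pi/\sqrt{12}$. For a uniform ensemble, the roughness after $n$ collisions is $(|b|^{5/2}n)^{1/3}$, up to logarithmic factors, from $n\sim1/|b|$ until saturation. To the same accuracy, the crossover time is $|b|^{-5/2}$ and exceeds the local instability time by a factor $|b|^{-2}$. These results are proved with no assumption on correlations. They replace the exponents $\beta=1/2$ and $z=-2$, and the ratio $|b|^{-3/2}$, obtained from the analogy with a confined random walk.
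\end{abstract}
\maketitle

A jump of the order parameter and a divergent scale are usually assigned to different kinds of phase transition. Mixed-order transitions display both \cite{thouless,bar}, and a dynamical counterpart has been proposed for the breaking of integrability \cite{source,long}. Bending two sides of a rectangular billiard inward, however slightly, appears to open every direction of flight to a single trajectory, while the time needed to visit these directions grows without bound. Is the jump exact? And which law governs the slow approach to it?

For the reduced map of this billiard, da Fonseca \emph{et al.} \cite{source,long} observed a plateau near the uniform-angle value and fitted the exponents of a confined random walk. They showed that the local instability time grows as $|b|^{-1/2}$, where $b$ is the deformation. Assuming a diffusivity proportional to $b^2$, they predicted that transport is slower by a factor $|b|^{-3/2}$, and they left both this assumption and ergodicity open. A different expectation comes from the sawtooth map, which is ergodic \cite{vaienti,chernov,lw} and whose cantori obstruct transport \cite{mmp}. There, exact resonance areas and fluxes, combined with a Markov approximation, give a diffusivity proportional to the power $5/2$ of a small kick \cite{dmp,chen}. The same power is seen numerically in the nearly circular stadium \cite{bcl,cp}. Here we solve the reduced map, whose twist is unbounded, without a statistical approximation. The power $5/2$ does set the crossover, but the singular twist produces a growth law found in neither the random walk nor the sawtooth map.

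Consider parabolic end caps of height $a$ at a distance $l$, with $b<0$. In the unfolded, small-curvature description \cite{loskutov,source}, successive collisions obey
\begin{equation}
\begin{split}
 \xi_{n+1}&=\Big(\xi_n+\frac la\tan\psi_n\Big)\bmod1,\\
 \psi_{n+1}&=\psi_n+\kappa\big(\xi_{n+1}-\tfrac12\big),
\end{split}\label{eq:map}
\end{equation}
with $\kappa=16|b|/a$. We reduce $\psi$ modulo $\pi$ to $[-\pi/2,\pi/2)$, which is the continuation considered in Ref.~\cite{source}. The resulting map $T$ preserves $d\mu=d\xi\,d\psi/\pi$. Let $V_n$ be the variance of the values $\psi_1,\dots,\psi_n$ along one orbit. The roughness of the uniform ensemble is
\begin{equation}
 \omega(n,b)=\int\sqrt{V_n}\,d\mu .
\end{equation}
It vanishes identically at $b=0$.

Our first result concerns the stationary state. For every $b<0$ the map is ergodic, and therefore
\begin{equation}
 \lim_{n\to\infty}\omega(n,b)=\frac{\pi}{\sqrt{12}} .
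 \label{eq:plateau}
\end{equation}
The jump at $b=0$ is thus exact, and the stationary exponent is $\alpha=0$.

The second result is the growth law. Write $L=\ln(1/\kappa)$. There are constants $c,C>0$, depending only on $a$ and $l$, such that for all small $\kappa$ and all $n\ge L^2/\kappa$,
\begin{equation}
 c\min\Big\{1,\Big(\frac{\kappa^{5/2}n}{L^2}\Big)^{1/3}\Big\}
 \le\omega\le L^{C}\big(\kappa^{5/2}n\big)^{1/3}.
 \label{eq:growth}
\end{equation}
For smaller $n$, the upper bound holds with $n$ replaced by $L^2/\kappa$. Saturation is complete soon after the growth ends:
\begin{equation}
 \omega\to\frac{\pi}{\sqrt{12}}\quad\text{if}\quad \kappa\to0,\quad\frac{\kappa^{5/2}n}{L^2}\to\infty .
 \label{eq:saturation}
\end{equation}
Define the crossover $n_x$ as the first iteration at which $\omega$ reaches a prescribed fraction, strictly between $0$ and $1$, of the plateau. Whatever the fraction, Eqs.~(\ref{eq:growth}) and (\ref{eq:saturation}) place $n_x$ between $L^{-C}\kappa^{-5/2}$ and a constant times $L^2\kappa^{-5/2}$. Comparison with the fixed-orbit instability time $n_{\rm inst}\propto|b|^{-1/2}$ of Ref.~\cite{source} gives
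\begin{equation}
 n_x=|b|^{-5/2+o(1)},\qquad \frac{n_x}{n_{\rm inst}}=|b|^{-2+o(1)} .
 \label{eq:ratio}
\end{equation}
Hence the predicted ratio $|b|^{-3/2}$ does not hold as $b\to0^-$.

The exponents have a simple heuristic interpretation. Let $\theta=\pi/2-|\psi|$ be the distance to the angular cut. The local stochasticity parameter and instability time are
\begin{equation}
 K=\frac{\kappa l}{a\cos^2\psi},\qquad N(\theta)=\max\{1,\theta/\sqrt\kappa\}.
 \label{eq:KN}
\end{equation}
During $N$ collisions an orbit is nearly a rotation and its kicks almost cancel. One close encounter with the corner $\xi=0$ leaves a net change of order $\kappa$. This suggests a local diffusivity
\begin{equation}
 D(\theta)\sim\kappa^2/N(\theta),
 \label{eq:D}
\end{equation}
which is quadratic only in the layer $\theta\lesssim\sqrt\kappa$ and equals $\kappa^{5/2}/\theta$ elsewhere. As in other heterogeneous diffusion processes \cite{ccm}, the time $\theta^2/D(\theta)$ to reach the cut is then anomalous. By iteration $n$, the orbits that have reached it come from $\theta\lesssim(\kappa^{5/2}n)^{1/3}$. Each acquires a roughness of order one, and this minority dominates the mean.

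The proofs, given in the Supplemental Material, do not use Eq.~(\ref{eq:D}) as an input. We average an observable over the future and condition it on the past. The result is nearly invariant and nearly constant along both stable and unstable curves. A quantitative form of the Hopf argument then limits its variation across a box of angular height $\kappa$ at the corner, uniformly in $\kappa$. Chaining these boxes through the cut, around the interiors of large resonances, gives the lower bound. The upper bound comes from thin layers next to selected separatrices, which act as resistances in series.

These results also locate the limits of the single-scale description \cite{family,source}. With $\omega\propto n^\beta$ during growth and $n_x\propto|b|^z$, we have
\begin{equation}
 (\alpha,\beta,z)=\big(0,\tfrac13,-\tfrac52\big),\qquad \alpha-z\beta=\tfrac56 .
\end{equation}
A uniform diffusivity proportional to $|b|^p$ would require $\beta=1/2$ and $\alpha-z\beta=p/2$. No choice of $p$ reproduces the map, so it does not belong to the scaling class of the confined walk. Likewise, at a finite observation time the stationary jump is rounded over $|b|=n^{-2/5+o(1)}$ rather than $n^{-1/2}$.

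The scope of these statements should be kept in view. They are asymptotic, the logarithmic factors are not optimal, and we report no simulations. For the parameters of Ref.~\cite{source}, $K=64|b|/\cos^2\psi$, so the regime $K\ll1$ requires $|b|\ll10^{-2}$ and angles away from the cut; we have not reanalyzed the fits reported there. The exponent $1/3$ belongs to the uniform ensemble and to the modulo-$\pi$ continuation. Equations~(\ref{eq:plateau}), (\ref{eq:saturation}) and (\ref{eq:ratio}) hold for every fixed ensemble with a bounded density. We make no claim about the focusing branch or the exact specular billiard.

In summary, the dispersing map combines an exact stationary discontinuity with a divergent transport time. That time is the fifth power of the instability time, up to logarithms, and the approach to the plateau is controlled by the few trajectories that start close to grazing incidence.

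\onecolumngrid
\clearpage
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{secnumdepth}{1}

This supplement proves Eqs.~(\ref{eq:plateau})--(\ref{eq:saturation}). It first treats ergodicity, then reduces transport to a local inequality near the corner, and finally derives the two bounds.

The symbols $c$, $C$, $\lesssim$ and $\asymp$ involve constants that depend only on $a$, $l$ and constants already fixed. Except in Sec.~\ref{sec:erg}, $\kappa$ is small. A quantity is \emph{negligible} ($\negl$) if it is $O(\kappa^p)$ for every $p$. Norms and scalar products refer to $L^2(\mu)$, $U$ is composition with $T$, and $\dz{x}$ is the distance from $x$ to the integers.

Several ingredients adapt known ideas: the integer code of the sawtooth map \cite{pv}, ordered minimizing orbits \cite{aubry}, the Hopf--Sinai method \cite{lw}, growth estimates for unstable curves \cite{cm} and the resolvent method for additive functionals \cite{kv}. The versions needed here are derived below. We quote two facts about functions of bounded variation in the plane \cite{afp}. A set of finite perimeter has a rectifiable reduced boundary whose length is the perimeter. The gradient of a function of bounded variation, restricted to a line, is normal to that line and absolutely continuous with respect to length.

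\section{Words, fibres and gluing}\label{sec:words}

Lift $\xi$ to a real variable $x$, and put $m_n=\lfloor x_n\rfloor$ and $v(\psi)=(l/a)\tan\psi$. An orbit solves
\begin{equation}
 x_{n+1}-x_n=v(\psi_n),\qquad
 \psi_n-\psi_{n-1}+\pi e_n=\kappa\big(x_n-m_n-\tfrac12\big),
 \label{eq:orbit}
\end{equation}
with integers $e_n$. Its \emph{word} on $[i,j]$ consists of the $m_n-m_i$ for $i\le n\le j$ and the $e_n$ for $i<n<j$. Points sharing a word form a \emph{cell}. Given a word and real numbers $x_i,x_j$, the interior equations characterize the minimum of a strictly convex, coercive function, because $v^{-1}$ is increasing. They have a unique solution, smooth in the end values. It is an orbit whenever each $x_n$ lies in $[m_n,m_n+1)$. In particular, the cut is not a singularity in this representation.

Take two solutions with the same $e_n$. Let $d_n$, $\kappa\eta_n$ and $s_n$ be the differences of their positions, angles and integers $m_n$. Then
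\begin{equation}
 d_{n+1}=d_n+K_n\eta_n,\qquad \eta_{n+1}=\eta_n+d_{n+1}-s_{n+1},
 \label{eq:diff}
\end{equation}
where $K_n\ge c\kappa$ is the mean of $K=\kappa v'$ between the two angles. For orbits with the same word, $s_n=0$, $|d_n|\le1$ and $K_n\asymp K(\psi_n)$. The form $\Phi_n=d_n\eta_n$ is then $O(1/\kappa)$ and satisfies
\begin{equation}
 \Phi_{n+1}-\Phi_n=K_n\eta_n^2+d_{n+1}^2\ge c|\Phi_{n+1}|/N(\theta_n).
 \label{eq:Phi}
\end{equation}
A positive value of $\Phi$ grows exponentially forward in time, and a negative one backward. Hence the infinite word determines the point.

For a scale $\theta_0\ge\sqrt\kappa$, set
\begin{equation}
 M=\lceil N(\theta_0)L^2\rceil,\qquad \Omega=\{\theta\le2\theta_0\}.
\end{equation}
Orbits from $\Omega$ remain in $\{\theta\le3\theta_0\}$ for $O(M)$ steps. Equation~(\ref{eq:Phi}) gives the following \emph{pinning} property. If two orbits, one starting in $\Omega$, share their word on $[-M,M]$, their distance is negligible for $|n|\le M/2$. If they share it on $[-M,\infty)$, their distance is negligible for all $n\ge-M/2$.

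\paragraph{Fibres.} Fix a horizon $H\ge2$. The unstable fibre of a point $z$ is obtained by keeping $x_{-H}$ and the word on $[-H,0]$ fixed and varying $t=x_0$. It is a graph $\psi_0(t)$ of slope $\kappa\sigma^u$, where $\sigma^u=\sigma_0$ and
\begin{equation}
 \sigma_{n+1}=1+\frac{\sigma_n}{1+K_n\sigma_n},\quad \sigma_{-H}=\infty,\qquad
 \lambda_j=\frac{\partial x_{-j}}{\partial t}=\prod_{n=-j}^{-1}\frac1{1+K_n\sigma_n}.
 \label{eq:riccati}
\end{equation}
Let $r^u(z)$ be the distance in $t$ from $z$ to the nearest end of the part of this graph that consists of orbits with the given word. The reflection $x_n\mapsto-x_{-n}$ preserves Eq.~(\ref{eq:orbit}). It defines the stable fibre, its radius $r^s$ and its slope $-\kappa\sigma^s$; the quantity $1+\sigma^s$ obeys the reversed recursion. Since $\lambda_j\le(1+c\kappa)^{-j}$ and $\mu$ is invariant,
\begin{equation}
 \mu\{\min(r^u,r^s)<\varepsilon\}\lesssim\varepsilon(1+1/\kappa),
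 \label{eq:short}
\end{equation}
uniformly in $H$. If $H\ge NL^2$, with $N$ the local value at $z$, the recursion also gives $\sigma^u\asymp N$, $\sigma^s\lesssim N$, and $\lambda_j\lesssim e^{-cj/N}$ for $j\lesssim NL^2$.

In the coordinates $(x_{-H},t)$ the invariant density is proportional to $P^u=(\partial x_0/\partial\psi_{-H})^{-1}$. Define $P^s$ by reflection. Solving for the intersection of the two fibres gives, on each cell of $[-H,H]$,
\begin{equation}
 \pi\,d\mu=\frac{P^uP^s}{\kappa(\sigma^u+\sigma^s)}\,dx_{-H}\,dx_H .
 \label{eq:density}
\end{equation}
Start the tangent version of Eq.~(\ref{eq:diff}) at $d_{-H}=0$, $\eta_{-H}=1$. Each $d_n$ and $\eta_n$ is a polynomial in the $K_i$ with nonnegative coefficients and degree at most one in each variable. Its logarithm therefore changes by at most $\sum_i|\delta\ln K_i|$. Moreover, $|d\ln K/dv|\lesssim\theta$, and the velocities change with $t$ at the rates $\lambda_j-\lambda_{j+1}\ge0$, whose sum is one. Thus the logarithms of $P^{u,s}$, $\sigma^{u,s}$ and $\lambda_j$ are uniformly Lipschitz in $t$. Across an interval of length $O(1/N)$ they vary by $o(1)$ as $\kappa\to0$. We refer to this as bounded distortion.

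\paragraph{Gluing.} Let $[z,z']$ be the intersection of the unstable fibre of $z$ with the stable fibre of $z'$. It has the past word and the value $x_{-H}$ of $z$, and the future word and the value $x_H$ of $z'$. Call a rectangle $R$ with sides $\varepsilon/N$ in $x$ and $\varepsilon\kappa$ in $\psi$ an $\varepsilon$-rectangle. Suppose that $A^-,A^+\subset R$, with $r^u\ge C\varepsilon/N$ on $A^-$ and $r^s\ge C\varepsilon/N$ on $A^+$. The slope bounds show that all the points $[z,z']$, with $z\in A^-$ and $z'\in A^+$, exist and lie in a bounded enlargement of $R$. Equation~(\ref{eq:density}) and bounded distortion give
\begin{equation}
 \mu\big([A^-,A^+]\big)\gtrsim\mu(A^-)\,\mu(A^+)/\mu(R).
 \label{eq:product}
\end{equation}
For any fixed $\kappa$, the same holds with $N=1$ and constants that depend on $\kappa$ but not on $H$.

\section{Ergodicity and the stationary roughness}\label{sec:erg}

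Fix any $\kappa>0$ and an invariant set $E$. Words generate the measurable sets, and $E$ can be shifted in time. It is therefore approximated, as $H\to\infty$, both by unions $E^-$ of cells of $[-H,0]$ and by unions $E^+$ of cells of $[0,H]$. In an $\varepsilon$-rectangle $R$, discard the set $S$ where $\min(r^u,r^s)<C\varepsilon$. Apply Eq.~(\ref{eq:product}) to what remains of $R\cap E^-$ and of $R\setminus E^+$. The glued points lie in $E^-\setminus E^+$, whose measure tends to zero. Hence
\begin{equation*}
 \min\{\mu(R\cap E),\mu(R\setminus E)\}\le\mu(R\cap S)+o(1)\qquad(H\to\infty).
\end{equation*}
Sum over an overlapping grid of rectangles and use Eq.~(\ref{eq:short}). A translation by $\varepsilon$ then changes $E$ on a set of measure $O(\varepsilon)$, so $E$ has finite perimeter.

Divide its reduced boundary according to the tangent direction. Let $\partial^+$ be the part where $\delta x\,\delta\psi>0$ or $\delta x=0$, and $\partial^-$ the rest. The map $T$ is a local diffeomorphism except on the cut and the curves $x_1\in\Z$. These have directions of the second kind, so they meet $\partial^+$ in zero length. Directions of the first kind are preserved by $T$. Consequently, almost every point of $\partial^+$ has all its forward images in $\partial^+$. Equation~(\ref{eq:diff}) stretches these directions without bound. Since $T$ is injective and the perimeter is finite, $\partial^+$ has zero length.

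The singular curves of $T^{-1}$ are vertical or have slope $\kappa$, and directions of the second kind are preserved and stretched by $T^{-1}$. The same argument shows that $\partial^-$ has zero length. Thus $E$ has zero perimeter and is trivial. By the ergodic theorem, $V_n\to\pi^2/12$ almost everywhere. Bounded convergence gives Eq.~(\ref{eq:plateau}).

\section{A nearly invariant function of a finite word}\label{sec:res}

Let $g$ be bounded and piecewise Lipschitz, with Lipschitz constant and length of discontinuities at most a power of $1/\kappa$. Let $G$ be an average of functions $U^kg$ with $0\le k\le M/2$. Denote by $\mathcal P$ the $\sigma$-algebra of the word on $(-\infty,M]$. For $n\ge M$, define
\begin{equation}
 \bar G=\E[G|\mathcal P],\qquad Y=\sum_{k\ge0}p_kU^kG,\quad p_k=\frac{n^k}{(n+1)^{k+1}},\qquad f=\E[Y|\mathcal P].
\end{equation}
Then $n(f-\E[Uf|\mathcal P])=\bar G-f$. Taking the scalar product with $f$ yields
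\begin{equation}
 \mathcal R_n:=\langle\bar G,\bar G-f\rangle
 =\frac12\sum_kp_k\|U^k\bar G-\bar G\|^2
 =\|\bar G-f\|^2+\frac n2\|Uf-f\|^2 .
 \label{eq:R}
\end{equation}
The increment $Uf-f$ is a martingale difference, of norm at most $\|Uf-f\|$, plus the drift $(f-\bar G)/n$. By Doob's inequality, the oscillation of $f$ along $O(M)$ iterates has mean square $O(M\mathcal R_n/n)$.

Let $F$ be the conditional expectation of $Y$ given the word on $[-M,M]$. We claim that $F-f$ is negligible in $L^1$ on the cells that meet $\Omega$, and hence in $L^2$. By pinning, $Y$ is negligibly close there to a function of the word on $[-M,\infty)$. It therefore suffices to show that the words on $[-H,M]$ and $[-M,H]$ are conditionally independent given the word on $[-M,M]$, up to a negligible error that is uniform in $H$.

Draw a cell of $[-M,M]$ with its probability, and draw $z,z'$ independently in it. Pinning places these points within a negligible distance $\varepsilon$ of each other. By Eq.~(\ref{eq:short}), except with negligible probability, all four radii exceed $\sqrt\varepsilon$. The exchange $(z,z')\mapsto([z,z'],[z',z])$ is then defined. It is injective, preserves the cell and interchanges the futures. The two unstable fibres are negligibly close over a length $\sqrt\varepsilon$, again by Eq.~(\ref{eq:Phi}), so bounded distortion makes their slopes negligibly different. Equation~(\ref{eq:density}) now shows that the Jacobian of the exchange is $1+\negl$. The exchange thus preserves the law of the pair up to a negligible error, which is the required independence.

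Put $F^\pm=U^{\pm M}F$. These are functions of the words on $[0,2M]$ and $[-2M,0]$, respectively, and from now on $H=2M$. Also put
\begin{equation*}
 \Delta=\max_{|k|\le M}|U^kF-F|,\qquad \Delta^*=\max_{|k|\le2M}|U^kF-F| .
\end{equation*}
The claim holds equally on $\{\theta\le3\theta_0\}$, so
\begin{equation}
 \int_\Omega(\Delta^*)^2\,d\mu\lesssim M\mathcal R_n/n+\negl .
 \label{eq:Delta}
\end{equation}

\section{Motion near the resonances}\label{sec:reson}

Call $\theta\lesssim N_0\sqrt\kappa$ the fast zone, where $N_0$ is a large constant, and divide the other angles into dyadic ranges of $\theta$. In one range, slightly enlarged, we use a single value $N\ge N_0$, with $K\asymp N^{-2}$. The constants are chosen in the order $c_0$ (small), $Q_1$, $A$, $Q_2$, $N_0$ (large).

\paragraph{Periodic orbits.} Let $r/q$ be a reduced fraction with $q\le c_0N$, and write $Q=N/q$. For $y\in\Z$, convexity gives a unique solution of Eq.~(\ref{eq:orbit}) with $m_n=\lfloor(y+nr)/q\rfloor$, $e_n=0$ and $x_{n+q}=x_n+r$. Denote its initial position and angle by $h(y)$ and $\Psi(y)$. Uniqueness and reflection give
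\begin{equation*}
 x_n=h(y+nr),\qquad h(y+q)=h(y)+1,\qquad h(-1-y)=-h(y).
\end{equation*}
The solutions for $y+1$ and $y$ obey Eq.~(\ref{eq:diff}) with $s_n=1$ once per period and $s_n=0$ otherwise. At a minimum of their difference, $d_n\ge s_n\ge0$. Summation over a period gives $\sum d_n=1$ and $|\eta_n|\le1$. Thus $h$ is monotone and $h(0)\ge0$, so $x_n\in[m_n,m_n+1]$ and the angles vary by at most $\kappa q$. It follows that
\begin{equation}
 h(y+1)-h(y)=\frac1q+O\Big(\frac q{N^2}\Big)=\frac{1+O(c_0^2)}q,\qquad |\Psi(y+1)-\Psi(y)|\le\kappa .
 \label{eq:gaps}
\end{equation}
These solutions are therefore orbits. They stay at least $h_0=h(0)\simeq1/(2q)$ from the corner.

\paragraph{Arcs.} Call $\Psi(0)$ the center of $r/q$. Let $r/q<r'/q'$ be consecutive among our fractions, so that $r'q-rq'=1$ and $q+q'\asymp c_0N$. The orbits $h(nr)$ and $h'(nr'-1)$ have the same $m_n$ for $0<n<q+q'$. Their difference satisfies
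\begin{equation*}
 d_{q'}-d_0=2h_0,\qquad d_q-d_0=2h_0' .
\end{equation*}
Use the longer of these two times. On that interval, $|d_n|\lesssim1/\min(q,q')$ by the maximum principle, and Eq.~(\ref{eq:diff}) gives $\eta_0\asymp N^2/(qq')$. The centers are thus ordered like the fractions, with spacing $\asymp\kappa N^2/(qq')$. Divide each spacing in the ratio $q':q$. This partitions the angles into \emph{arcs}, and the arc of $r/q$ extends a distance $\asymp\kappa Q/c_0$ on both sides of its center.

\paragraph{Stages.} Relative to a \emph{label} $y$, define $d=x-h(y)$ and $\zeta=(\psi-\Psi(y))/\kappa$. If the label advances by $r$ at each step, $(d,\zeta)$ obey Eq.~(\ref{eq:diff}). By Eq.~(\ref{eq:gaps}), the sources over one period satisfy
\begin{equation}
 \textstyle\sum|s_n|\lesssim1+q\max|d_n| .
 \label{eq:sources}
\end{equation}
Call a time a \emph{passage} if $0<x_n-m_n<A/N$, where $A$ is a large multiple of $Q_1$. Start at a passage with its angle in the arc of $r/q$, and take the label of the nearest $h(y)$. Then $|d|\le1/q$ and $|\zeta|\lesssim Q/c_0+A/Q$. We show that there is a \emph{stage}, lasting at least $cN$ steps and ending at a passage unless it never ends, during which the orbit can be labelled so that
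\begin{equation}
 |d|\lesssim1/q,\qquad|\zeta|\lesssim Q,\qquad
 \psi_n\text{ is within }O(\kappa)\text{ of the arc whenever }\dz{x_n}\le A/N .
 \label{eq:stage}
\end{equation}

Suppose first that $Q<Q_1$. Over two periods, Eqs.~(\ref{eq:diff}) and (\ref{eq:sources}) give $\max|d|\lesssim(Q_1+c_0^2A)/N$, with a constant independent of $c_0$, $Q_1$ and $A$. They also give $\zeta=O(1)$. The first bound is a small fraction of $A/N$. During the second period the label takes every value modulo $q$, so a passage occurs. This proves Eq.~(\ref{eq:stage}) in this case.

Now let $Q\ge Q_1$. While $|\zeta|\lesssim Q$, the variable $d$ moves by $O(1/N)\ll1/q$ per period. A source can then first appear in only two ways: at $y\equiv-1$ with $d\ge h_0$, or at $y\equiv0$ with $d<-h_0$. Call this a \emph{crossing}, and replace $y$ by $y+1$ or $y-1$, respectively. The bound $|d|\le h_0+O(1/N)$ is maintained. At a crossing, $|d|=h_0+O(1/N)$ both before and after relabelling, and $\zeta$ changes by $O(1)$. Crossings are at least $q$ steps apart, and each is accompanied by a passage at that time or one period earlier.

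Let $K_0$ be the value of $K$ at velocity $r/q$, and define
\begin{equation}
 I=\zeta^2-d\zeta-d^2/K_0,\qquad \zeta_s=h_0/\sqrt{K_0}\asymp Q .
\end{equation}
A step without a source changes $I$ by exactly $(d_{n+1}^2-d_n^2)(1/K_n-1/K_0)$. Here $K_n/K_0=1+O((Q+q)/N^2)$. Between crossings, $|d|$ has at most one turning point, so $d^2$ has total variation $O(q^{-2})$. Hence $I$ changes by $O(Q)$ during a flight of any duration. It also changes by $O(Q)$ at a crossing. Finally,
\begin{equation}
 \zeta^2=I+\zeta_s^2+O(Q)\qquad\text{when }\dz{x_n}\le A/N .
 \label{eq:energy}
\end{equation}

End the stage at the first passage after $cN$ steps. It contains at most $cQ+3$ crossings, so $|\zeta|\lesssim Q$ persists. If $|\zeta|\ge\zeta_s/4$ at a crossing, the next $cN$ steps carry the orbit away from the corner without another one. Such stages contain $O(1)$ crossings and change $|\zeta|$ at the corner by $O(1)$. The sign of $\zeta$ can change only if $I\lesssim Q$, in which case $|\zeta|\le\zeta_s+O(1)$ and the angle is well inside the arc. Stages that begin with smaller $|\zeta|$ keep $I<0$ and also stay inside the arc. This proves Eq.~(\ref{eq:stage}). The same estimates give the following statement.
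\begin{equation}
 \parbox{0.85\textwidth}{If $|\zeta|\ge\zeta_s/3$ at a passage and $1\le t\le cQ$, then the next $tN$ steps contain $O(t)$ crossings, and $|\zeta|$ at the corner changes by $O(t)$.}
 \label{eq:slow}
\end{equation}

\paragraph{Boxes.} A \emph{box} is a set $B=(0,A/N)\times(\psi_*-A\kappa,\psi_*+A\kappa)$. In the fast zone we take $N=1$ and the $x$-interval $(0,1)$. In both cases $N\mu(B)\asymp\kappa$. A box is \emph{admissible} unless it contains an angle with $|\zeta|<\zeta_s/3$ in an arc with $Q\ge Q_2$. Orbits from an admissible box have three properties.
\begin{itemize}
\item[(P1)] For fixed $t$ and $A'$, the number of times $|j|\le tN$ with $\dz{x_j}\le A'/N$ is bounded.
\item[(P2)] At most one time $|j|\le cN$ has $\dz{x_j}\le c/N$.
\item[(P3)] For $1\le t\lesssim L^2$, the angles at the times $|j|\le tN$ with $\dz{x_j}\le A/N$, over all orbits from $B$, lie in a set of length $O(t^4\kappa)$.
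\end{itemize}
In the fast zone these are immediate. Elsewhere, negative times are treated by reflection, and $tN$ steps contain $O(t)$ stages.

For (P3), as long as only arcs with $Q\le Ct$ are met, Eq.~(\ref{eq:stage}) confines the angles at the corner to an interval of length $O(t^2\kappa)$. This interval meets $O(t^2)$ arcs. An arc with larger $Q$ is first met with $|\zeta|\ge\zeta_s/3$, either initially or through its boundary. Equation~(\ref{eq:slow}) then applies for the remaining time. Each such arc adds two intervals of length $O(t^2\kappa)$.

For (P1), if $Q$ is bounded in terms of $t$ and $A'$, Eq.~(\ref{eq:stage}) allows a bounded number of approaches in each of a bounded number of periods. If $Q$ is larger, the orbit advances by at least $c/N$ per period near the corner. Each of the $O(t)$ crossings then contributes $O(1+A')$ approaches.

For (P2), suppose $\dz{x_j}\le c/N$, take the nearest label, and advance it for $2cN$ steps without relabelling. By Eq.~(\ref{eq:sources}), $d$ changes by $O(c/q)$ and $\zeta$ by $O(cQ+1)$. At times not congruent to $j$ modulo $q$, the orbit is near a noninteger midpoint between consecutive $h(y)$, hence at a distance $\gtrsim1/q$ from the corner. Congruent times occur only if $Q\gtrsim1/c$. Then $|\zeta|\gtrsim Q$, and the orbit has moved by $\gtrsim1/N$, with constants independent of $c$.

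\section{A uniform local inequality}\label{sec:local}

Let $\Delta_B$ be the mean of $\Delta$ on an admissible box $B\subset\Omega$. We prove that for every $\eta>0$ and all small $\kappa$ there is a number $c_B$ such that
\begin{equation}
 |F-c_B|+|F^--c_B|+|F^+-c_B|\le C_\eta\Delta_B\qquad\text{outside a fraction }\eta\text{ of }B .
 \label{eq:poincare}
\end{equation}

\paragraph{Short fibres.} By bounded distortion, $r^u<\varepsilon/N$ requires $\dz{x_{-j}}\lesssim\varepsilon\lambda_j/N$ for some $0\le j<H$. Consider the times $j\ge1$ in $[tN,(t+1)N)$. By (P3), the corresponding points $T^{-j}z$ lie in a set of measure $O(\varepsilon e^{-ct}(1+t)^4\kappa/N)$. By (P1), each of them is reached from $B$ for a bounded number of these $j$. Invariance of $\mu$ therefore bounds the fraction of $B$ affected by these times by
\begin{equation}
 C\varepsilon(1+t)^4e^{-ct}.
 \label{eq:tail}
\end{equation}
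Times beyond $NL^2$ contribute $\varepsilon\cdot\negl$, since $\lambda_j$ is then negligible. The same estimate holds for $r^s$.

\paragraph{A zero--one property.} Let $E^-$ and $E^+$ be unions of cells of $[-H,0]$ and $[0,H]$. We claim that for each $\eta>0$ there is $\delta>0$ such that, for small $\kappa$,
\begin{equation}
 \eta\le\frac{\mu(B\cap E^-)}{\mu(B)}\le1-\eta
 \quad\Longrightarrow\quad
 \mu\big(B\cap(E^-\triangle E^+)\big)\ge\delta\,\mu(B).
 \label{eq:zeroone}
\end{equation}
Otherwise there are counterexamples with $\kappa,\delta\to0$. Use the coordinates $(Nx,(\psi-\psi_*)/\kappa)$, and pass to a subsequence along which $K$ and $KN^2$ converge, possibly to infinity. The indicators of $E^\pm$ can be assumed to have a common weak limit $\chi$. If $K$ stays bounded, its relative variation over $NL^2$ steps tends to zero. If $K\to\infty$, then $\sigma^u\to1$ and $\sigma^s\to0$. In either case, Eq.~(\ref{eq:riccati}) shows that the fibre directions converge uniformly to constant vectors $e_u$ and $e_s$, of positive and nonpositive slope.

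Let $\Gamma^-(t)$ consist of the limits in the open box of points for which $N\dz{x_{-j}}\to0$ with some $1\le j\le tN$. Define $\Gamma^+(t)$ from the future in the same way. Shift each point with $r^u\ge\varepsilon/N$ by $\varepsilon/N$ along its unstable fibre. This preserves $E^-$, has Jacobian $1+o(1)$, and converges to translation by $\varepsilon e_u$. Test against a compactly supported smooth function, take the limit along the sequence, divide by $\varepsilon$, and let $\varepsilon\to0$. Equation~(\ref{eq:tail}) shows that $\partial_u\chi$ is a finite measure, with mass $O(e^{-ct})$ outside $\Gamma^-(t)$. Thus $\chi$ has bounded variation, $\partial_u\chi$ is carried by $\Gamma^-=\bigcup_t\Gamma^-(t)$, and likewise $\partial_s\chi$ is carried by $\Gamma^+$. If $K\to\infty$, then $\lambda_j\lesssim1/K$ for $j\ge1$, and both derivatives vanish at once.

Suppose that $K$ stays bounded. We show that $\Gamma^-(t)$ lies in finitely many lines. Refine $B$ into cells one backward step at a time. On a cell, Eq.~(\ref{eq:diff}) makes the next position an affine function of the initial point up to $o(1/N)$, with range $O(e^{Ct}/N)$. If the cell is cut, or approaches the corner, all its orbits therefore come within $O(e^{Ct}/N)$ of the corner at that time. By (P1), this happens a bounded number of times along each branch of the refinement, hence for a bounded number of cells in total. Each contributes boundedly many lines in the limit.

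These lines are images of the vertical under the linearized dynamics. They have positive slope, or are vertical when $j/N\to0$. The lines containing $\Gamma^+(t)$ similarly have negative slope, or are vertical when $j/N\to0$. Moreover, $\Gamma^-(c)$ and $\Gamma^+(c)$ are disjoint for small $c$. Indeed, if a point approaches the corner within $o(1/N)$ at a future time, then any point at rescaled distance $o(1)$ does so too, either at that time or when their words first differ. A common limit point would thus give one orbit with both a past and a future approach, contradicting (P2). It follows that $\Gamma^-\cap\Gamma^+$ is countable.

Consequently $\partial_s\chi$ vanishes on $\Gamma^-$. On each line containing part of $\Gamma^-$, the gradient of $\chi$ is normal to the line, and the line is not parallel to $e_s$. The whole gradient therefore vanishes on $\Gamma^-$, so $\partial_u\chi=0$. In the same way $\partial_s\chi=0$. Hence $\chi$ is a constant in $[\eta,1-\eta]$.

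Fix a small $\varepsilon$. By Eq.~(\ref{eq:tail}), along a subsequence some interior $\varepsilon$-rectangle contains only a fraction $O(\varepsilon)$ of points with a radius below $C\varepsilon/N$. Apply Eq.~(\ref{eq:product}) to its remaining points in $E^-$ and outside $E^+$. This gives $\mu(B\cap E^-\setminus E^+)\gtrsim\varepsilon^2\mu(B)$, contradicting $\delta\to0$. Equation~(\ref{eq:zeroone}) is proved.

Apply it to $E^\pm=\{F^\pm>s\}$, and integrate over the levels $s$ between the $\eta$ and $1-\eta$ quantiles of $F^-$ on $B$. The distance between these quantiles is at most $\delta^{-1}$ times the mean of $|F^+-F^-|\le2\Delta$. Markov's inequality for $\Delta$, and a change of $\eta$, give Eq.~(\ref{eq:poincare}).

\paragraph{Chains.} Call boxes $B,B'$ \emph{linked} if a fixed positive fraction of $B$ visits $B'$ within $O(N)$ steps. By (P1), the landing map has bounded multiplicity. For small $\eta$, some orbit therefore joins points that satisfy Eq.~(\ref{eq:poincare}) in both boxes and starts where $\Delta\lesssim\Delta_B$. Hence
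\begin{equation}
 |c_B-c_{B'}|\lesssim\Delta_B+\Delta_{B'} .
 \label{eq:link}
\end{equation}
Place boxes at angular intervals $\kappa$. Omit those centered where $|\zeta|<\zeta_s/2$ in an arc with $Q\ge Q_2$. The remaining boxes are admissible, and the omitted ones are a fraction $O(c_0)$ of the total. We pass from one dyadic range to the next at an angle omitted in neither. Neighboring boxes overlap and are linked.

The two boxes bordering an omitted interval are also linked. Start in the upper one with $0<x<1/N$ and $\zeta=\zeta_s/2+O(1)$. Then $I\simeq-3\zeta_s^2/4$, so $|d|\gtrsim1/q$ throughout the flight and $\zeta$ decreases at a rate $\gtrsim1/q$. The orbit turns back and reaches the corner after $O(N)$ steps. One period before crossing, it has $0<x\lesssim1/N$ modulo one and $\zeta=-\zeta_s/2+O(1)$. These constants are independent of $A$, so the orbit is in the lower box.

The boxes thus form a linked chain around the whole angular circle, including the cut. By (P1), the sets $T^kB$ with $0\le k<N$ have bounded overlap, and $\Delta\le2U^k\Delta^*$. Equation~(\ref{eq:Delta}) and $N\mu(B)\asymp\kappa$ give, for the boxes with $\theta\le3\theta_0/2$,
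\begin{equation}
 \sum_B\Delta_B^2\lesssim\frac{M\mathcal R_n}{\kappa n}+\negl .
 \label{eq:sum}
\end{equation}

\section{Lower bound and saturation}

Take $G=\psi$. Two orbits with the same word on $(-\infty,M]$ have $\Phi_j\ge0$ for $j\le0$. The ratio $\eta_j/d_j$ then obeys the recursion~(\ref{eq:riccati}) with $K_j\ge c\kappa$, and is $O(\kappa^{-1/2})$. Hence $\|\psi-\bar\psi\|^2\lesssim\kappa$.

Put $b_k=\|U^k\psi-\psi\|$. Stationarity gives $\int V_n\,d\mu=(2n^2)^{-1}\sum_{i,j=1}^nb_{|i-j|}^2$. Averaging $b_k\le b_j+b_{j+k}$ over $j$, and using subadditivity, yields $b_k^2\lesssim(1+k/n)^2\int V_n\,d\mu$. Since $V_n$ is bounded, Eq.~(\ref{eq:R}) implies
\begin{equation}
 \mathcal R_n\lesssim\int V_n\,d\mu+\kappa\lesssim\omega+\kappa .
 \label{eq:Romega}
\end{equation}

Choose $\theta_0=\min\{1,(\kappa^{5/2}n/L^2)^{1/3}\}$, which is at least $\sqrt\kappa$. Suppose that $\mathcal R_n\le c\theta_0$, with $c$ small. On each side of the cut, the chain has $\asymp\theta_0/\kappa$ boxes with $\theta_0/2\le\theta\le\theta_0$. Compare each box with its first $N$ images, as in Eq.~(\ref{eq:sum}), and use $\|\bar\psi-f\|^2\le\mathcal R_n$. The mean of $|\psi-F|^2+\Delta^2$ over these boxes is then $O((\mathcal R_n+\kappa)/\theta_0)$, which is small. On each side there is consequently a box on which $c_B$ is within $1/10$ of $\psi$.

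The two values of $c_B$ differ by more than $1/2$, and the boxes are joined through the cut by $O(\theta_0/\kappa)$ links. Equations~(\ref{eq:link}) and (\ref{eq:sum}) and the Cauchy--Schwarz inequality give
\begin{equation*}
 1\lesssim\frac{\theta_0}{\kappa}\,\frac{M\mathcal R_n}{\kappa n},\qquad\text{that is,}\qquad
 \mathcal R_n\gtrsim\frac{\kappa^{5/2}n}{\theta_0^2L^2}\ge\theta_0 .
\end{equation*}
Thus $\mathcal R_n\gtrsim\theta_0$ in all cases. Since $\kappa\ll\theta_0$, Eq.~(\ref{eq:Romega}) proves the lower bound in Eq.~(\ref{eq:growth}).

\paragraph{Saturation.} Let $\kappa^{5/2}n/L^2\to\infty$. Take $\theta_0=\pi/2$, and let $G$ be $\psi$ or $\psi^2-\pi^2/12$. Then $\mathcal R_n=O(1)$, and the preceding calculation gives $\sum_B\Delta_B\to0$ over the entire chain. All the $c_B$ therefore agree up to $o(1)$.

We next check that the chain and its first $tN$ images cover almost all of phase space when $Q_2$ and $t$ are large. A small neighborhood of the cut may be discarded. By ergodicity, almost every point has a most recent passage. If that passage lies in the arc of $r/q$, Eq.~(\ref{eq:stage}) confines the point to a set of area $O(\kappa Q)$. Summing over the fractions with $Q\ge Q_2$ gives $O(1/Q_2)$.

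Passages in the other arcs belong to the chain. If the most recent one occurred more than $tN$ steps earlier, the orbit has since made a flight of at least $(t-1)N$ steps without a crossing. Two such flights with the same label and initial $x$ separate at a rate $c/N$, while staying within $O(1/q)$ of each other. Their initial values of $\zeta$ thus differ by $O(Qe^{-ct})$. By invariance of $\mu$, these points have total measure $O(e^{-ct})$.

Fix $Q_2$ and $t$ large, and then $\eta$ small in Eq.~(\ref{eq:poincare}). Outside a set of arbitrarily small measure, $F$ is within $o(1)$ of a constant. Since $f$ is bounded and has mean zero, $\|f\|\to0$. If $\nu$ is the spectral measure of $\bar G$, then
\begin{equation*}
 \Big\|\frac1n\sum_{k=1}^nU^k\bar G\Big\|^2\lesssim\int_{-\pi}^{\pi}\frac{d\nu(s)}{1+n^2s^2}
 \lesssim\int_{-\pi}^{\pi}\operatorname{Re}\frac{d\nu(s)}{1+n(1-e^{\mathrm is})}=\langle\bar G,f\rangle\to0 .
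\end{equation*}
Also $\|G-\bar G\|\to0$. The time averages of $\psi$ and $\psi^2$ therefore tend in probability to $0$ and $\pi^2/12$. This proves Eq.~(\ref{eq:saturation}).

\section{Upper bound from separatrix layers}

We may assume $n\le\kappa^{-5/2}$. Consider an angular interval of length $\ell$ at a distance $\theta$ from the cut, with $L^C\sqrt\kappa\le\ell\le\theta/50$, and take $\theta_0=2\theta$. We will prove that
\begin{equation}
 \mu\{\psi_0\text{ is in the interval and moves by more than }10\ell\text{ within }n\text{ steps}\}
 \le L^C\frac{\kappa^{5/2}n}{\theta\ell}.
 \label{eq:escape}
\end{equation}

\paragraph{Layers.} Select the fractions with $L^4\le Q\le2L^4$, so that $q\asymp q_*=N/L^4$. By M\"obius inversion, a velocity interval of length $w$ contains $\asymp wq_*^2$ of them once $w\gg(1+\ln q_*)/q_*$. Here $w\asymp\ell/\theta^2$. Each nearby angular interval of length $\ell$ therefore contains at least $J$ of these resonances, with
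\begin{equation}
 J\asymp\ell/(\kappa L^8).
\end{equation}
For each one put $I_0=L^3Q$. Using the nearest label over each $x$, draw the graph $\zeta=(I_0+d^2/K_0)^{1/2}$. Its angular extent is $O(\kappa(q+Q))=O(\sqrt\kappa)$.

A point that changes sides of this graph in one step has $|\zeta|\lesssim q+Q$. The step and the change of nearest label then alter $\zeta$ by $O(1)$ and $d^2/K_0$ by $O(Q)$. Hence this point has $\zeta>0$ and $|I-I_0|\lesssim Q$. The same is true of all points whose orbits change sides within $N$ steps of time zero. Call their set the \emph{layer} $\Lambda$.

For the next $M$ steps, orbits from $\Lambda$ keep $I=I_0+O(L^2Q)$ and cross upward with $\zeta=\zeta_s+O(L^3)$. Since $\zeta^2\simeq I+d^2/K_0$, successive crossings are separated by
\begin{equation}
 \asymp N\ln(\zeta_s^2/I_0)\asymp N\ln L
 \label{eq:flight}
\end{equation}
steps. The crossing points are covered by $O(L^3)$ consecutive boxes of the chain.

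\paragraph{Long fibres appear quickly.} For a small constant $\rho$, call a crossing point \emph{good} if $r^u\ge c\rho/N$. We claim that, outside a negligible set, every orbit from $\Lambda$ has a good crossing within $M$ steps. By Eq.~(\ref{eq:short}), we may disintegrate $\mu$ into arcs of unstable fibres of length $\asymp\varepsilon_0=\exp(-L^{5/4})$.

Follow such an arc to its next crossing, and divide it into pieces according to the crossing time. This time is monotone along the arc and changes in steps of $q$. Every piece except the first and last therefore extends from $x_0=0$ to $x_{-q}=0$, modulo one, and has length $\asymp1/N$. A point at least $\rho/N$ from both ends of its piece is good. This follows from bounded distortion, since shortening the horizon only decreases the $\lambda_j$.

Call the rest of the piece its two end zones. Give each the weight $\rho/N$ times the initial length per unit $x$ on that piece. Repeat the construction with each end zone. The new zones in full pieces have total weight at most $C\rho$ times that of their parent. The at most four others have relative weight $O(e^{-c\ln L})$, by Eq.~(\ref{eq:flight}). The total weight is thus at least halved at each crossing. After $L^{3/2}$ crossings, which take fewer than $M$ steps, the surviving fraction is $O(2^{-L^{3/2}}/\varepsilon_0)$. This is negligible, as claimed.

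\paragraph{The mean oscillation in a layer.} Cover the good points by $\varepsilon$-rectangles, with fixed $\varepsilon\ll\rho$, each well inside a box $B$. Orbits from such a rectangle $R$ leave the corner at once and do not return for $\gtrsim N\ln L$ steps. By Eq.~(\ref{eq:tail}), all but a fraction $o(1)$ of $R$ has $r^s\ge C\varepsilon/N$. Take $\eta\ll\varepsilon^2$ in Eq.~(\ref{eq:poincare}). Then at least half of $R$ also has $|F^+-c_B|\le C\Delta_B$; call this set $A^+$.

Let $A^-$ consist of the good points of $R$ with $|F^--c_B|>s+C\Delta_B$. The glued points satisfy $|F^--F^+|>s$. Apply Eq.~(\ref{eq:product}) and integrate over $s$ to obtain
\begin{equation*}
 \int_{R\cap\text{good}}|F^--c_B|\,d\mu\lesssim\mu(B)\Delta_B .
\end{equation*}
By Eq.~(\ref{eq:link}), all the $c_B$ of this layer are within $C\sum_B\Delta_B$ of one number $c_\Lambda$. Move each point of $\Lambda$ to its first good crossing. This changes $F$ into $F^-$ with an error at most $2\Delta$, and covers each good point at most $M+1$ times. Since $M\mu(B)\asymp L^2\kappa$,
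\begin{equation}
 \int_\Lambda|F-c_\Lambda|\,d\mu\le L^C\kappa\sum_{B\text{ of }\Lambda}\Delta_B+\negl .
 \label{eq:layer}
\end{equation}

\paragraph{Layers in series.} Choose $J$ graphs in an interval of length $\ell$ below the given interval and $J$ in one above it, each separated from it by a distance $\ell$. Let $g$ rise by $1/J$ across each lower graph and fall by $1/J$ across each upper one. Thus $g=1$ near the given interval, and $g=0$ at a distance more than $3\ell$ from it. Take $G=N^{-1}\sum_{k<N}U^kg$, with $N$ rounded to an integer. By pinning, $\|G-\bar G\|$ is negligible. The equation for $f$ in Sec.~\ref{sec:res} gives
\begin{equation*}
 \mathcal R_n=n\langle\bar G,f-Uf\rangle=\frac nN\big\langle U^{N-1}g-U^{-1}g,\,F\big\rangle+\negl .
\end{equation*}
The first entry is a sum of terms bounded by $1/J$, each supported in one layer. Each term has mean zero: the map preserves area and the kick has mean zero, so the net flux through any graph vanishes. We may therefore subtract $c_\Lambda$ from $F$ in each term. There are $O(JL^3)$ boxes in all, and different layers use different boxes. Equations~(\ref{eq:layer}) and (\ref{eq:sum}) yield
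\begin{equation*}
 \mathcal R_n\le L^C\frac{n\kappa}{NJ}\Big(\frac{JM\mathcal R_n}{\kappa n}\Big)^{1/2}+\negl,
 \qquad\text{hence}\qquad
 \mathcal R_n\le L^C\frac{\kappa^{5/2}n}{\theta\ell}.
\end{equation*}
This holds with $n$ replaced by any $k$ between $M$ and $2n$. By the averaging argument preceding Eq.~(\ref{eq:Romega}), $\|U^kG-G\|^2\lesssim\mathcal R_k+\negl$.

The angle moves by less than $\kappa M\ll\ell$ in $M$ steps. On the event in Eq.~(\ref{eq:escape}), $G$ therefore goes from $1$ to $0$ at a multiple of $M$. Write this change as a sum of $O(L)$ increments over dyadic blocks; one of them exceeds $c/L$. There are $O(n/k)$ blocks of length $k$. Chebyshev's inequality, summed over all blocks, proves Eq.~(\ref{eq:escape}).

\paragraph{The roughness.} Cover the angles with $\theta>100\ell$ by a grid of spacing $\ell$, and sum Eq.~(\ref{eq:escape}). The sum of $1/(\theta\ell)$ over the grid is $O(L/\ell^2)$. Outside a set of measure $O(\ell+L^C\kappa^{5/2}n/\ell^2)$, an orbit thus avoids the cut and stays within $10\ell$ of its initial angle for $n$ steps. Consequently,
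\begin{equation}
 \max_{k\le n}\omega(k,b)\lesssim\ell+L^C\frac{\kappa^{5/2}n}{\ell^2}.
\end{equation}
Choose $\ell=L^{C'}(\kappa^{5/2}n)^{1/3}$ with $C'$ large. For $n\ge L^2/\kappa$ this meets the requirement $\ell\ge L^C\sqrt\kappa$. If $\ell$ is of order one or larger, the desired bound is trivial. This proves the upper bound in Eq.~(\ref{eq:growth}) and its extension to earlier times. A bounded initial density changes only the constant in that bound and preserves the convergence in probability behind Eq.~(\ref{eq:saturation}). Equation~(\ref{eq:ratio}) follows.

\begin{thebibliography}{99}
\bibitem{thouless} D.~J. Thouless, Phys. Rev. \textbf{187}, 732 (1969).
\bibitem{bar} A. Bar and D. Mukamel, Phys. Rev. Lett. \textbf{112}, 015701 (2014).
\bibitem{source} A.~K.~P. da Fonseca, M. de Almeida Presotto, D.~F.~M. Oliveira, and E.~D. Leonel, \emph{Continuous and discontinuous routes to chaos with diverging transport times}, arXiv:2609.13614.
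\bibitem{long} A.~K.~P. da Fonseca, M. de Almeida Presotto, D.~F.~M. Oliveira, and E.~D. Leonel, \emph{First-order integrability-breaking phase transitions in dynamical systems}, arXiv:2609.13616.
\bibitem{vaienti} S. Vaienti, J. Stat. Phys. \textbf{67}, 251 (1992).
\bibitem{chernov} N.~I. Chernov, J. Stat. Phys. \textbf{69}, 111 (1992).
\bibitem{lw} C. Liverani and M.~P. Wojtkowski, \emph{Ergodicity in Hamiltonian systems}, in Dynamics Reported (N.S.), Vol.~4 (Springer, Berlin, 1995).
\bibitem{mmp} R.~S. MacKay, J.~D. Meiss, and I.~C. Percival, Physica D \textbf{13}, 55 (1984).
\bibitem{dmp} I. Dana, N.~W. Murray, and I.~C. Percival, Phys. Rev. Lett. \textbf{62}, 233 (1989).
\bibitem{chen} Q. Chen, I. Dana, J.~D. Meiss, N.~W. Murray, and I.~C. Percival, Physica D \textbf{46}, 217 (1990).
\bibitem{bcl} F. Borgonovi, G. Casati, and B. Li, Phys. Rev. Lett. \textbf{77}, 4744 (1996).
\bibitem{cp} G. Casati and T. Prosen, \emph{The quantum mechanics of chaotic billiards}, arXiv:cond-mat/9803360.
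\bibitem{loskutov} A. Loskutov and A. Ryabov, J. Stat. Phys. \textbf{108}, 995 (2002).
\bibitem{ccm} A.~G. Cherstvy, A.~V. Chechkin, and R. Metzler, New J. Phys. \textbf{15}, 083039 (2013).
\bibitem{family} F. Family and T. Vicsek, J. Phys. A \textbf{18}, L75 (1985).
\bibitem{pv} I. Percival and F. Vivaldi, Physica D \textbf{27}, 373 (1987).
\bibitem{aubry} S. Aubry and P.~Y. Le Daeron, Physica D \textbf{8}, 381 (1983).
\bibitem{cm} N. Chernov and R. Markarian, \emph{Chaotic Billiards} (American Mathematical Society, Providence, 2006).
\bibitem{kv} C. Kipnis and S.~R.~S. Varadhan, Commun. Math. Phys. \textbf{104}, 1 (1986).
\bibitem{afp} L. Ambrosio, N. Fusco, and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems} (Oxford University Press, Oxford, 2000), Chap.~3.
\end{thebibliography}
\end{document}
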